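\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On the Structures that Make the Logit Dynamics Globally Stable in Heterogeneous Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which action sets and which networks make the logit dynamics globally stable for all population-specific costs and all noise levels. We first prove global stability, with loads contracting at the optimal rate, whenever each population has an action set whose Gibbs covariance matrices are diagonally dominant. This extends a theorem of Cianfanelli and Como on monotone separable games. We then prove that the condition is necessary: copies of any other action set can be assembled into a game with two stable equilibria. Finally, we classify all directed two-terminal networks. Every heterogeneous routing game on a network is globally stable if and only if the network is a series composition of one-way nearly parallel networks. On every other network three populations can produce bistability. This includes the two-way Wheatstone bridge, on which Nash flows are known to be unique.
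\end{abstract}

\section{Introduction}
In a congestion game, players choose sets of resources whose costs grow with their loads. With a single population there is a concave potential, and the logit dynamics have a globally asymptotically stable equilibrium at every noise level \cite{San}. When several populations perceive different costs, the potential is generally lost, and stability depends on how the actions overlap.

The strongest result we know that covers all costs and all noise levels is due to Cianfanelli and Como \cite[Theorem 3]{CC}. It gives global asymptotic stability in \emph{monotone separable} games, where every player picks one resource from each of the same disjoint lists. It applies to routing games on series compositions of parallel networks with all routes available to everyone. On one other network, bistability is observed in \cite{CC}; see also \cite{CCT}. The behavior on Milchtaich's larger class of nearly parallel networks was left as an open problem in \cite{CC19}.

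We replace these sufficient conditions by characterizations. First, we call an action set \emph{dominant} if the covariance matrices of its Gibbs distributions are diagonally dominant. We prove global stability whenever every population has a dominant action set (Theorem~\ref{thm:suff}). The sets may differ and overlap arbitrarily, and the costs need only be continuous and non-decreasing. Second, we show that no further action set can be added to this class (Theorem~\ref{thm:nec}). For a fixed matroid, stability for all costs is equivalent to the Rayleigh property (Corollary~\ref{cor:matroid}).

Third, we determine all directed two-terminal networks, with or without cycles, on which every routing game is globally stable (Theorem~\ref{thm:net}). This settles the problem raised in \cite{CC19}. The answer is positive for acyclic nearly parallel networks and their series compositions, and negative for all other networks.

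The closest static result is that of Milchtaich \cite{Mil}. He considers undirected two-terminal networks, each edge being replaced by two opposite links. He proves that Nash flows are unique for all strictly increasing player-specific costs exactly on series compositions of nearly parallel networks. Our class is different, since it excludes the two-way Wheatstone bridge. Three-population examples with multiple Nash flows appear in \cite{Kon,Mil,MP}, and our three-link obstructions follow a similar pattern. Other global stability results for the logit dynamics require a potential, supermodularity or contractivity of the game \cite{HS,AM}, or sufficiently large noise \cite[Theorem 2]{CC}, \cite{Wang}.

Several of our tools are borrowed. The $l_1$-contraction of aggregate loads is the method of \cite{CC19,CC}, which builds on \cite{LCS}. Dominance says that the pairwise influence matrix, studied in the theory of sampling \cite{AASV}, has absolute row sums at most one under all external fields. Our determinant test adapts $P$-matrix arguments from \cite{GN} and from the theory of reaction networks \cite{BDB}. Stating necessity in terms of copies of an action set follows \cite{FGHPZ,HT}.

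Section~\ref{sec:model} presents the model. Section~\ref{sec:main} treats general action sets, and Section~\ref{sec:routing} treats networks. Section~\ref{sec:concl} states what remains open. The lemmas are proved in the appendices.

\subsection*{Notation}
We write $\|\cdot\|$ for the $l_1$-norm and $\delta^{(e)}$ for the $e$-th unit vector. Subsets of a finite set are identified with their indicator vectors. For a path $P$, the subpath from node $a$ to node $b$ is $P[a,b]$.

\section{Model}\label{sec:model}
\subsection{Congestion games}
Let $\mc E$ be a finite set of resources. An \emph{action set} is a nonempty set $\mc S\subseteq\{0,1\}^{\mc E}$. A \emph{congestion game} has a finite set $\mc P$ of populations. Population $p$ has a size $v_p>0$, a weight $\theta_p\ge0$, an action set $\mc S_p$, and continuous non-decreasing costs $\tau_{ep}:\R_+\to\R$, for $e$ in $\mc E$.

The configuration space $\mc X$ consists of the nonnegative $x=(x_{ip})$ with $\sum_{i\in\mc S_p}x_{ip}=v_p$ for every $p$. Loads and rewards are
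$$y(x)=\sum_{p}\theta_p\sum_{i\in\mc S_p}x_{ip}\,i\,,\qquad r_{ip}(x)=-\sum_{e}i_e\tau_{ep}(y_e(x))\,.$$
A configuration is a Nash equilibrium if every action in use has maximal reward within its population.

\subsection{Logit dynamics}
The logit dynamics with noise level $\eta>0$ are
\begin{equation}\label{eq:logit}
\dot x=F(x)-x\,,\qquad F_{ip}(x)=\frac{v_p\exp(r_{ip}(x)/\eta)}{\sum_{j\in\mc S_p}\exp(r_{jp}(x)/\eta)}\,.
\end{equation}
The map $F$ is continuous from the compact convex set $\mc X$ to itself. Hence solutions exist in $\mc X$ for all $t\ge0$, and $F$ has a fixed point. Such fixed points are the \emph{logit equilibria}. One of them is \emph{globally asymptotically stable} if it is Lyapunov stable and attracts every solution.

The \emph{Gibbs distribution} on $\mc S$ with cost vector $c$ in $\R^{\mc E}$ gives action $i$ a probability proportional to $\exp(-c\cdot i)$. Let $m_{\mc S}(c)$ be its mean and $C_{\mc S}(c)$ its covariance matrix, so that $\nabla m_{\mc S}=-C_{\mc S}$. We can write $F(x)=G(y(x))$ with $G$ continuous. With $\tau_p(y)=(\tau_{ep}(y_e))_e$, the loads along \eqref{eq:logit} obey
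\begin{equation}\label{eq:load}
\dot y=\Psi(y)-y\,,\qquad \Psi(y)=\sum_p\theta_pv_p\,m_{\mc S_p}(\tau_p(y)/\eta)\,.
\end{equation}
The map $y\mapsto G(y)$ is a bijection from the fixed points of $\Psi$ to the logit equilibria.

For two load vectors $y$ and $\tilde y$, integrating $\nabla m_{\mc S_p}$ gives
\begin{equation}\label{eq:secant}
\Psi(y)-\Psi(\tilde y)=-A(y-\tilde y)\,,\qquad A=\sum_p\theta_pv_p\bar C_pD_p\,.
\end{equation}
Here $\bar C_p$ is the average of $C_{\mc S_p}$ over the segment from $\tau_p(\tilde y)/\eta$ to $\tau_p(y)/\eta$. The matrix $D_p$ is diagonal and nonnegative: its $e$-th entry is the slope of $\tau_{ep}/\eta$ between $\tilde y_e$ and $y_e$, or $0$ if these coincide.

\subsection{Dominant action sets}
\begin{definition}
An action set $\mc S$ is \emph{dominant} if, for every $c$ in $\R^{\mc E}$, the matrix $C=C_{\mc S}(c)$ satisfies
\begin{equation}\label{eq:dom}
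\sum_{f\ne e}|C_{fe}|\le C_{ee}\,,\qquad\forall e\in\mc E\,.
\end{equation}
\end{definition}

\begin{example}\label{ex:dom}
If all actions have the same cardinality, the columns of $C$ sum to zero. Then \eqref{eq:dom} holds if and only if $C_{fe}\le0$ for all $f\ne e$. In particular, any set of singletons is dominant. Products of dominant sets on disjoint resources are dominant, because $C$ is then block diagonal. This covers all monotone separable games.

The set of bases of a matroid is dominant exactly when the matroid is \emph{Rayleigh} in the sense of \cite{CW}. Uniform and regular matroids are Rayleigh \cite{CW}, as are matroids of rank three \cite{Wag}. So the $k$-subsets of a set and the spanning trees of a graph form dominant sets. The binary matroid $S_8$ is not Rayleigh \cite{CW}. Dominance also allows positive correlations, as in $\{(0,0),(1,1)\}$.
\end{example}

\section{Main Results}\label{sec:main}
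\subsection{Global stability for dominant action sets}
\begin{theorem}\label{thm:suff}
Consider a congestion game in which every $\mc S_p$ is dominant. Then:
\begin{enumerate}
\item[(i)] for every $\eta>0$, the loads of any two solutions satisfy
$$\|y(t)-\tilde y(t)\|\le e^{-t}\|y(0)-\tilde y(0)\|\,;$$
\item[(ii)] for every $\eta>0$ there is a globally asymptotically stable logit equilibrium $x^{(\eta)}$. If the costs are locally Lipschitz, there is a constant $\kappa$, depending on the game and on $\eta$, such that
$$\|x(t)-x^{(\eta)}\|\le(1+\kappa t)e^{-t}\|x(0)-x^{(\eta)}\|\,;$$
\item[(iii)] the curve $\eta\mapsto x^{(\eta)}$ is continuous, and is $\mc C^1$ if the costs are. Its accumulation points as $\eta\to0^+$ are Nash equilibria, and $x^{(\eta)}_{ip}\to v_p/|\mc S_p|$ as $\eta\to+\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) Let $\Delta=y-\tilde y$ and $\sigma_e=\mathrm{sgn}(\Delta_e)$. By \eqref{eq:secant}, $\dot\Delta=-\Delta-A\Delta$. Inequality \eqref{eq:dom} is preserved by averages, sums and nonnegative scalings of columns, so $A$ satisfies it. Hence, for almost every $t$,
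$$\frac{d}{dt}\|\Delta\|=-\|\Delta\|-\sum_e|\Delta_e|\sum_f\sigma_e\sigma_fA_{fe}\le-\|\Delta\|\,.$$

(ii) Applied to constant solutions, (i) shows that $\Psi$ has only one fixed point $y^*$. Put $x^{(\eta)}=G(y^*)$. Then $x(t)-x^{(\eta)}$ equals
$$e^{-t}(x(0)-x^{(\eta)})+\int_0^te^{s-t}\big(G(y(s))-G(y^*)\big)\,ds\,.$$
Since $\|y(s)-y^*\|\le e^{-s}\|y(0)-y^*\|$ and $G$ is continuous, stability and global convergence follow. If the costs are locally Lipschitz, so is $G$, and the integrand has norm at most $\kappa e^{-t}\|x(0)-x^{(\eta)}\|$.

(iii) Continuity follows from uniqueness and compactness. For $\mc C^1$ costs, extended to $\R$, the matrix $I-\nabla\Psi(y^*)$ is strictly diagonally dominant by columns, so the implicit function theorem applies. If $x^{(\eta_n)}\to x$ with $\eta_n\to0$, then \eqref{eq:logit} sends to zero the mass of every action that is suboptimal at $x$. The last limit holds because rewards are bounded.
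\end{IEEEproof}

The rate in (i) is optimal, since constant costs give equality.

\begin{remark}
In \cite[Theorem 3(ii)]{CC} it is also asserted that $x^{(\eta)}$ converges as $\eta\to0^+$. This can fail for $\mc C^1$ costs. Take two populations of unit size and weight, each choosing resource $1$ or a free resource $2$. With $s=y_1-1/2$, let
$$\tau_{11}=s^3\,,\qquad\tau_{12}=s^3(2+\sin\log|s|)\,.$$
The equilibrium masses on resource $1$ are $\xi_p=1/(1+e^{\tau_{1p}/\eta})$, with $\xi_1+\xi_2=1/2+s$. This forces $s>0$, and $s\to0$ continuously as $\eta\to0^+$. Along a sequence with $\sin\log s=-1$, both masses tend to $1/4$. Along a sequence with $\sin\log s=1$, the limit $\xi_1\to1/4$ would give $\xi_2\to1/28$, contradicting $\xi_1+\xi_2\to1/2$.
\end{remark}

\subsection{A criterion for uniqueness}
\begin{definition}
Let $\mathfrak S$ be a family of action sets on $\mc E$. An \emph{obstruction} consists of a nonempty $\mc K\subseteq\mc E$ and, for each $e$ in $\mc K$, a Gibbs distribution $\mu_e$ on a member of $\mathfrak S$, such that
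$$M=\big(\mathrm{Cov}_{\mu_e}(i_f,i_e)\big)_{f,e\in\mc K}$$
has negative determinant.
\end{definition}

By continuity, it suffices to find such $\mu_e$ among limits of Gibbs distributions. We often use the following ones. An \emph{edge} of $\mc S$ is a pair $\{i,j\}$ spanning an edge of the convex hull of $\mc S$, and $g=j-i$ is its \emph{direction}. Scaling up a cost vector that exposes the edge shows that the uniform distribution on $\{i,j\}$ is a limit of Gibbs distributions. Its covariance matrix is $gg^\top/4$.

\begin{proposition}\label{prop:obs}
Let $\mathfrak S$ be a family of action sets on $\mc E$.
\begin{enumerate}
\item[(i)] If $\mathfrak S$ has no obstruction, every game with action sets in $\mathfrak S$ has a unique logit equilibrium for every $\eta>0$.
\item[(ii)] Suppose it has an obstruction on $\mc K$. Fix $\eta>0$ and $|\mc K|$ populations of any sizes and positive weights. Then some action sets in $\mathfrak S$ and some smooth costs give two asymptotically stable logit equilibria. The costs can be taken positive if the $\mu_e$ have positive cost vectors.
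\end{enumerate}
\end{proposition}
\begin{IEEEproof}
(i) Two fixed points of $\Psi$ satisfy $(I+A)(y-\tilde y)=0$ by \eqref{eq:secant}. Column $e$ of $A$ lies in the closed convex cone generated by the $e$-th columns of the matrices $C_{\mc S}(c)$, with $\mc S$ in $\mathfrak S$. By multilinearity, all principal minors of $A$ are nonnegative. Hence $\det(I+A)\ge1$ and $y=\tilde y$.

(ii) Index the populations by $\mc K$. Let $\mu_e$ have action set $\mc S_e$ and cost vector $c^e$, and put $y^*=\sum_{e\in\mc K}\theta_ev_em_{\mc S_e}(c^e)$. Give population $e$ the action set $\mc S_e$ and the constant cost $\eta c^e_f$ on each $f\ne e$. Let $\tau_{ee}$ be smooth and increasing on $\R$, with value $\eta c^e_e$ and slope $\eta s/(\theta_ev_e)$ at $y^*_e$. It can be chosen positive if $c^e_e>0$. Then $\Psi(y^*)=y^*$ and
$$\det(I-\nabla\Psi(y^*))=\det(I+sM)<0$$
for large $s$. Since $\Psi$ is bounded on $\R^{\mc E}$, the map $y\mapsto y-\Psi(y)$ has Brouwer degree $1$ on a large ball. The zero $y^*$ has index $-1$, so there is another zero $y'$. It is nonnegative, being a value of $\Psi$.

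Now replace each $\tau_{ee}$ by a smooth non-decreasing function that has the same values at $y^*_e$ and $y'_e$, stays between these values, and is constant near both points. Both equilibria persist. Near each of them $F$ is constant, so both are asymptotically stable.
\end{IEEEproof}

\subsection{Necessity of dominance}
A \emph{copy} of an action set on resources $\mc E_0$ is its image under an injection of $\mc E_0$ into another resource set.

\begin{theorem}\label{thm:nec}
Let $\mathfrak F$ be any collection of action sets, and consider all congestion games whose action sets are copies of members of $\mathfrak F$. The following are equivalent:
\begin{enumerate}
\item[(i)] every member of $\mathfrak F$ is dominant;
\item[(ii)] every such game has a globally asymptotically stable logit equilibrium for every $\eta>0$;
\item[(iii)] every such game has a unique logit equilibrium for every $\eta>0$.
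\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:suff} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose $\mc S$ in $\mathfrak F$ is not dominant. By Proposition~\ref{prop:obs}(ii), it suffices to build an obstruction from copies of $\mc S$.

Some edge direction $g$ of $\mc S$ has two nonzero entries $g_a$ and $g_b$. Indeed, the edge directions at any vertex span all differences of actions. If each had a single nonzero entry, every non-constant coordinate could be flipped at every action. Then $\mc S$ would be a subcube, which is dominant.

Put $\rho=g_ag_b\in\{\pm1\}$. Given distinct $f$ and $k$ in a set $\mc K$, take a copy sending $a$ to $f$, $b$ to $k$, and all other resources outside $\mc K$. Using its edge, we can make column $f$ of $M$ a positive multiple of
\begin{equation}\label{eq:col}
\delta^{(f)}+\rho\,\delta^{(k)}\,.
\end{equation}
We ignore such positive factors.

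Let $\gamma=C_{\mc S}(c)\delta^{(e)}$ be a column violating \eqref{eq:dom}, and define
$$\mc K_\pm=\{f\ne e:\pm\rho\gamma_f>0\}\,,\qquad\alpha_\pm=\sum_{f\in\mc K_\pm}|\gamma_f|\,.$$
Then $\alpha_++\alpha_->\gamma_e$.

Suppose first that $\alpha_+>\gamma_e$. Take $\mc K=\{e\}\cup\mc K_+$. Use $\gamma$ as column $e$, and \eqref{eq:col} with $k=e$ as column $f$, for $f$ in $\mc K_+$. Subtracting $\gamma_f$ times column $f$ from column $e$, for every $f$, gives
\begin{equation}\label{eq:star}
\det M=\gamma_e-\alpha_+<0\,.
\end{equation}

Suppose now that $\alpha_+\le\gamma_e$. Take a second, disjoint copy of $\mc S$, marked by primes. Let $\mc K$ consist of $\{e\}\cup\mc K_+\cup\mc K_-$ and its primed version. Use $\gamma$ as column $e$. As column $f$ use \eqref{eq:col}, with $k=e$ if $f\in\mc K_+$ and $k=e'$ if $f\in\mc K_-$. Define the primed columns symmetrically. The same column operations give
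$$\det M=\det\begin{pmatrix}\gamma_e-\alpha_+&\alpha_-\\ \alpha_-&\gamma_e-\alpha_+\end{pmatrix}<0\,,$$
because $0\le\gamma_e-\alpha_+<\alpha_-$.
\end{IEEEproof}

For matroids, no copies are needed.

\begin{corollary}\label{cor:matroid}
Let $\mc S$ be the set of bases of a matroid. All congestion games with $\mc S_p=\mc S$ for every $p$ have a globally asymptotically stable logit equilibrium for every $\eta>0$ if and only if the matroid is Rayleigh.
\end{corollary}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{thm:suff}. Conversely, suppose $\gamma=C_{\mc S}(c)\delta^{(e)}$ has a positive entry besides $\gamma_e$. Take $\rho=-1$ in the previous proof. The entries of $\gamma$ sum to zero, so $\alpha_+>\gamma_e$.

Different connected components of a matroid are independent under Gibbs distributions. So each $f$ in $\mc K_+$ is in the component of $e$, and some circuit contains both $e$ and $f$. Remove $f$ from this circuit and extend the rest to a basis. Exchanging $e$ for $f$ gives another basis, and the two form an edge with direction $\delta^{(f)}-\delta^{(e)}$. Thus $\mc S$ itself provides the columns leading to \eqref{eq:star}.
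\end{IEEEproof}

One might hope that uniqueness for all costs implies global stability for every fixed family of action sets. This is false.

\begin{example}\label{ex:hopf}
Take the nine resources $0,0',1,\dots,7$ and the nine action sets
$$\mc S_0=\{\{0\},\{1\}\}\,,\quad\mc S_{0'}=\{\{0'\},\{1\}\}\,,$$
$$\mc S_k=\{\{k\},\{k+1\}\}\ \ (1\le k\le6)\,,\quad\mc S_7=\{\{7,0,0'\},\emptyset\}\,.$$
Let column $e$ of $M_0$ be the first action of $\mc S_e$ minus the second. If this column is $g$, every Gibbs covariance matrix on $\mc S_e$ is a positive multiple of $gg^\top$. So a nonsingular candidate $M$ is a square submatrix of $M_0$, with its columns permuted and rescaled so that the diagonal is positive.

Every nonzero term of $\det M$ arises from the diagonal term by switching along disjoint cycles of the bipartite graph of nonzero entries of $M_0$. A cycle with $2k$ entries multiplies the sign by $(-1)^{k-1}$ times the product of these entries of $M_0$. There are only three cycles. One has $k=3$ and two negative entries, and two have $k=8$ and seven negative entries. All terms are therefore positive. By Proposition~\ref{prop:obs}(i), every game with these action sets has a unique logit equilibrium.

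Now take one population of unit size and weight for each $\mc S_e$, and $\eta=1$. Let $\tau_{ee}=s(y_e-y^*_e)$, where $y^*$ is the load when all populations split evenly, and let all other costs vanish. The even split is the equilibrium. In terms of the masses on the first actions, the linearization there is $-I-sM_0/4$.

The vectors $(M_0-I)^k\delta^{(1)}$, for $0\le k\le7$, are independent, and $(M_0-I)^8\delta^{(1)}=-2\delta^{(1)}$. So $M_0$ has the eigenvalue $1-2^{1/8}e^{\mathrm i\pi/8}$. Its real part is negative, as $2^{1/8}\cos(\pi/8)>1.007$. For large $s$, the unique equilibrium is unstable.
\end{example}

\section{Application to Heterogeneous Routing Games}\label{sec:routing}
Let $\mc G$ be a finite directed multigraph with link set $\mc E$, origin $o$ and destination $d\ne o$. A \emph{route} is a directed path from $o$ to $d$ without repeated nodes. Links and nodes on no route play no role, and we assume there are none.

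As in \cite{CC}, a \emph{routing game} is a congestion game with nonnegative costs in which $\mc S_p$ is the nonempty set of routes contained in a set $\mc E_p\subseteq\mc E$ of available links. A \emph{series composition} of one or more disjoint multigraphs identifies the destination of each with the origin of the next.

\begin{definition}\label{def:np}
A multigraph is \emph{one-way nearly parallel} if it is a single route, or if it is acyclic and consists of:
\begin{itemize}
\item two internally disjoint routes $P$ and $Q$;
\item $n\ge0$ further paths $R_1,\dots,R_n$, all from a node $u$ to a node $w$ of $P\cup Q$, internally disjoint from each other and from $P\cup Q$.
\end{itemize}
\end{definition}

For $n\ge1$ there are two types, up to exchanging $P$ and $Q$. In a \emph{bypass}, both $u$ and $w$ lie on $P$, and the routes are $P$, $Q$ and the paths $P[o,u]R_kP[w,d]$. In a \emph{bridge}, $u$ is interior to $P$ and $w$ is interior to $Q$, and the routes are $P$, $Q$ and the paths $P[o,u]R_kQ[w,d]$. The parallel multigraphs of \cite{CC} are those with at most two routes or with $(u,w)=(o,d)$.

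Route sets are usually not dominant, even for parallel multigraphs, because several links may carry the same information. Call two resources \emph{twins} in an action set $\mc S$ if $i_e-i_f$ or $i_e+i_f$ is constant over $\mc S$. Call an edge of $\mc S$ \emph{long} if its direction is nonzero on three resources, no two of which are twins. We need three lemmas.

\begin{lemma}\label{lem:long}
If an action set has a long edge, then the uniform distributions on three of its edges give a $3\times3$ matrix $M$ with negative determinant.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:long}.\end{IEEEproof}

\begin{lemma}\label{lem:acyclic}
If an acyclic multigraph $\mc H$ is a union of routes and its route set has no long edge, then $\mc H$ is a series composition of one-way nearly parallel multigraphs.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:acyclic}.\end{IEEEproof}

\begin{lemma}\label{lem:cyclic}
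Let $\mc H$ be a maximal acyclic union of routes of $\mc G$. Suppose that $\mc H\ne\mc G$ and that $\mc H$ is a series composition of one-way nearly parallel multigraphs. Then the uniform distributions on the routes of three subgraphs of $\mc G$ give a $3\times3$ matrix $M$ with negative determinant.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:cyclic}.\end{IEEEproof}

\begin{theorem}\label{thm:net}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\mc G$ is a series composition of one-way nearly parallel multigraphs;
\item[(ii)] $\mc G$ is a series composition of multigraphs in each of which every link is used by at most one route or avoided by at most one route;
\item[(iii)] every routing game on $\mc G$ has a globally asymptotically stable logit equilibrium for every $\eta>0$;
\item[(iv)] every routing game on $\mc G$ has a unique logit equilibrium for every $\eta>0$.
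\end{enumerate}
If they hold, so do conclusions (ii) and (iii) of Theorem~\ref{thm:suff}. If they fail, fix any $\eta>0$ and three populations of any sizes and positive weights, with all links available. Then some smooth positive costs give two asymptotically stable logit equilibria.
\end{theorem}
\begin{IEEEproof}
The lists of routes following Definition~\ref{def:np} give (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(iv) is clear.

(ii)$\Rightarrow$(iii). Let $\mc A_k$ be the route set of the $k$-th component. A route of $\mc G$ is a tuple $(a_1,\dots,a_l)$ with $a_k$ in $\mc A_k$, and each $\mc S_p$ is a product of subsets of the $\mc A_k$. For $a$ in $\mc A_k$, let $z_a$ be the weighted mass of players with $a_k=a$. Put $W=\sum_p\theta_pv_p$.

Consider a link $e$ of the $k$-th component. If all routes use it, it adds the same cost to all of them. If only $a$ uses it, it adds $\tau_{ep}(z_a)$ to the routes with $a_k=a$. If only $a$ avoids it, then $y_e=W-z_a$. In this case it adds $\tau_{ep}(W-z_a)$ to all routes, and a further $-\tau_{ep}(W-z_a)$ to those with $a_k=a$. This last term is non-decreasing in $z_a$.

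Terms common to all routes affect neither \eqref{eq:logit} nor the Nash equilibria. Dropping them leaves a congestion game with resources $\bigcup_k\mc A_k$, loads $z_a$, and non-decreasing costs. Its action sets are products of sets of singletons, so Theorem~\ref{thm:suff} applies.

(iv)$\Rightarrow$(i). Suppose (i) fails, and let $\mc H$ be a maximal acyclic union of routes. We claim that the conclusion of Lemma~\ref{lem:cyclic} holds. If the route set of $\mc H$ has no long edge, this follows from Lemmas~\ref{lem:acyclic} and~\ref{lem:cyclic}. Otherwise, apply Lemma~\ref{lem:long}. As $\mc H$ is acyclic, the convex hull of its routes is the polytope of unit flows, whose faces are obtained by setting link flows to zero. So each of the three edges is the route set of a subgraph, and the claim follows again.

The uniform distribution on the routes of a subgraph is a limit of Gibbs distributions on all routes of $\mc G$: assign cost $\varepsilon$ to its links and $1/\varepsilon$ to the others, and let $\varepsilon\to0^+$. We thus have an obstruction with $|\mc K|=3$ and positive cost vectors. Proposition~\ref{prop:obs}(ii) contradicts (iv) and proves the last assertion.
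\end{IEEEproof}

\begin{example}
The two-way Wheatstone bridge has nodes $o,u,w,d$ and links $ou$, $ow$, $ud$, $wd$, $uw$, $wu$. It contains a directed cycle, so it violates (i). For an explicit game, take $\eta=1$, unit weights, and sizes $(7,7,20)$. Population $1$ may use the routes $ouwd$ and $owd$, population $2$ the routes $ouwd$ and $oud$, and population $3$ all four routes.

Let $\tau_{ou,1}=\tau_{wd,2}$ rise from $0$ at load $18.5$ to $\log3$ at load $18.75$. Let $\tau_{uw,3}$ rise from $0$ at load $8.5$ to $\log3$ at load $9$. All other costs vanish. Let $\xi$ be the vector of masses on $ouwd$, with population $3$ splitting the rest evenly. Both
$$\xi=(7/4,7/4,5)\,,\quad(y_{ou},y_{wd},y_{uw})=(18.75,18.75,8.5)\,,$$
$$\xi=(7/2,7/2,2)\,,\quad(y_{ou},y_{wd},y_{uw})=(18.5,18.5,9)$$
are logit equilibria.

If the costs are smooth and flat near these loads, both equilibria are nondegenerate. They then survive the addition of $\varepsilon y_e$ to every cost, for small $\varepsilon>0$. For such strictly increasing costs, Nash flows on this network are unique \cite{Mil}. Deleting the link $wu$ restores global stability for all costs.
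\end{example}

\section{Conclusion}\label{sec:concl}
We have characterized the collections of action sets, the matroids, and the directed two-terminal networks for which the logit dynamics are globally stable under all heterogeneous costs and at all noise levels. In each of these settings, global stability for all costs is equivalent to uniqueness of the logit equilibrium for all costs.

For an arbitrary fixed family of action sets, Proposition~\ref{prop:obs} characterizes uniqueness, but we have not characterized global stability. Example~\ref{ex:hopf} shows that a different condition is needed there. The classification of networks for exactly two populations, and for several origin-destination pairs, also remains open.

\begin{thebibliography}{99}
\bibitem{San} W.~H. Sandholm, \emph{Population Games and Evolutionary Dynamics}. MIT Press, 2010.
\bibitem{CC} L.~Cianfanelli and G.~Como, ``On the stability of the logit dynamics in population games,'' arXiv:2307.03507.
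\bibitem{CCT} L.~Cianfanelli, G.~Como, and T.~Toso, ``Stability and bifurcations in transportation networks with heterogeneous users,'' in \emph{Proc. IEEE CDC}, 2022, pp. 6371--6376.
\bibitem{CC19} L.~Cianfanelli and G.~Como, ``On stability of users equilibria in heterogeneous routing games,'' in \emph{Proc. IEEE CDC}, 2019, pp. 355--360.
\bibitem{Mil} I.~Milchtaich, ``Topological conditions for uniqueness of equilibrium in networks,'' \emph{Math. Oper. Res.}, vol.~30, pp. 225--244, 2005.
\bibitem{Kon} H.~Konishi, ``Uniqueness of user equilibrium in transportation networks with heterogeneous commuters,'' \emph{Transp. Sci.}, vol.~38, 2004.
\bibitem{MP} F.~Meunier and T.~Pradeau, ``The uniqueness property for networks with several origin-destination pairs,'' arXiv:1206.5120.
\bibitem{HS} J.~Hofbauer and W.~H. Sandholm, ``Evolution in games with randomly disturbed payoffs,'' \emph{J. Econ. Theory}, vol.~132, pp. 47--69, 2007.
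\bibitem{AM} M.~Arcak and N.~C. Martins, ``Dissipativity tools for convergence to Nash equilibria in population games,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~8, no.~1, pp. 39--50.
\bibitem{Wang} T.~Wang, ``Sharp spectral thresholds for logit fixed points,'' arXiv:2605.15651.
\bibitem{LCS} E.~Lovisari, G.~Como, and K.~Savla, ``Stability of monotone dynamical flow networks,'' in \emph{Proc. IEEE CDC}, 2014, pp. 2384--2389.
\bibitem{AASV} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D. Vuong, ``Fractionally log-concave and sector-stable polynomials: Counting planar matchings and more,'' arXiv:2102.02708.
\bibitem{GN} D.~Gale and H.~Nikaido, ``The Jacobian matrix and global univalence of mappings,'' \emph{Math. Ann.}, vol.~159, 1965.
\bibitem{BDB} M.~Banaji, P.~Donnell, and S.~Baigent, ``$P$ matrix properties, injectivity, and stability in chemical reaction systems,'' \emph{SIAM J. Appl. Math.}, vol.~67, 2007.
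\bibitem{FGHPZ} S.~Fujishige, M.~X. Goemans, T.~Harks, B.~Peis, and R.~Zenklusen, ``Matroids are immune to Braess paradox,'' arXiv:1504.07545.
\bibitem{HT} T.~Harks and V.~Timmermans, ``Uniqueness of equilibria in atomic splittable polymatroid congestion games,'' arXiv:1512.01375.
\bibitem{CW} Y.-B. Choe and D.~G. Wagner, ``Rayleigh matroids,'' arXiv:math/0307096.
\bibitem{Wag} D.~G. Wagner, ``Rank three matroids are Rayleigh,'' arXiv:math/0403216.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:long}}\label{app:long}
Let $\{i,j\}$ be a long edge of $\mc S$ and let $\mc K$ be the three resources involved. Complementing a coordinate preserves edges and twins, and conjugates $M$ by a diagonal sign matrix. So we may assume that, on $\mc K$, we have $i=(0,0,0)$ and $j=(1,1,1)$.

A two-dimensional face of a $0/1$ polytope projects injectively onto some pair of coordinates. It is therefore a triangle or a parallelogram. In a parallelogram containing our edge, the other vertices are $i+g$ and $j+g$ for some $g$. As they are $0/1$ vectors, $g$ vanishes on $\mc K$.

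The two-dimensional faces containing an edge affinely span the polytope. No two resources of $\mc K$ are twins, so each pair of them takes different values at the third vertex of some triangular face containing $\{i,j\}$.

A non-constant $0/1$ vector on $\mc K$ singles out one coordinate from the other two, which it does not separate. Hence at least two coordinates $e$ and $f$ are singled out by such third vertices. Order $\mc K$ as $(e,f,h)$. The vertex singling out $e$ forms, with $i$ or with $j$, an edge whose direction is $\pm(0,1,1)$ on $\mc K$. Likewise there is an edge with direction $\pm(1,0,1)$.

Take $\mu_e$, $\mu_f$ and $\mu_h$ uniform on the edges with directions $\pm(1,0,1)$, $\pm(0,1,1)$ and $(1,1,1)$, respectively. The columns of $M$ are positive multiples of those of
\begin{equation}\label{eq:three}
\begin{pmatrix}1&0&\alpha\\0&1&\beta\\1&1&1\end{pmatrix}
\end{equation}
with $\alpha=\beta=1$. This matrix has determinant $1-\alpha-\beta<0$. \hfill$\blacksquare$

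\section{Proof of Lemma~\ref{lem:acyclic}}\label{app:acyclic}
An \emph{ear} of a subgraph is a directed path whose two distinct ends are in the subgraph, and whose links and interior nodes are not. If a subgraph contains $o$ and $d$, every route through a link outside it contains an ear through that link.

The convex hull of the routes of $\mc H$ is the set of unit flows, and it contains a strictly positive flow. So differences of routes span all circulations. Consequently, if a cycle of the underlying undirected multigraph contains exactly one of two links, these links are not twins.

Call a pair of internally disjoint directed paths with common ends a \emph{bubble}. Joining it to $o$ and to $d$ by two paths gives a subgraph with exactly two routes. These form an edge whose direction is nonzero on the whole bubble. Thus no bubble contains three pairwise non-twin links.

The nodes lying on all routes split $\mc H$ in series into blocks. Fix a block with more than one link. By Menger's theorem it has two internally disjoint routes $P$ and $Q$. If it equals $P\cup Q$, we are done. Otherwise $P\cup Q$ has an ear in the block, from $u$ to $w$, say. Let $R_1,\dots,R_n$ be a maximal family of internally disjoint ears from $u$ to $w$. The union $\Theta$ of $P$, $Q$ and these ears is one-way nearly parallel.

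As an undirected multigraph, $\Theta$ consists of $n+2\ge3$ internally disjoint paths between $u$ and $w$, which we call branches. Links on different branches are not twins. Each branch is contained in a bubble that also meets another branch. For the two branches in $P\cup Q$, take the bubble $(P,Q)$. For $R_k$, take $(R_k,P[u,w])$ in a bypass and $(P[o,u]R_k,Q[o,w])$ in a bridge, where $o$ now denotes the origin of the block.

Suppose the block is larger than $\Theta$, so that it contains an ear $T$ of $\Theta$. By maximality $T$ does not go from $u$ to $w$, and by acyclicity it does not go from $w$ to $u$. So some end $a$ of $T$ is interior to a branch. Together with an undirected path in $\Theta$ between its ends, $T$ forms a cycle containing exactly one of the two links of $\Theta$ at $a$. These two links are not twins. The bubble containing their branch then has three pairwise non-twin links, a contradiction. So the block equals $\Theta$. \hfill$\blacksquare$

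\section{Proof of Lemma~\ref{lem:cyclic}}\label{app:cyclic}
Write $b\prec a$ if $b\ne a$ and $\mc H$ contains a directed path from $b$ to $a$. Every ear of $\mc H$ in $\mc G$ from $a$ to $b$ satisfies $b\prec a$. Otherwise, adding it would keep $\mc H$ acyclic, and it would extend to a route, contradicting maximality. Every route of $\mc G$ is a concatenation of links of $\mc H$ and such ears.

\emph{Step 1: routes cross the components in order.}
Let $o=s_0,\dots,s_l=d$ be the terminals of the components $\mc H_1,\dots,\mc H_l$ of $\mc H$. Put $N_k=\{a:a\prec s_k\}$. An ear starting in $N_k$ ends in $N_k$, and a link of $\mc H$ leaving $N_k$ ends at $s_k$. So the sequence of nodes of $\mc H$ visited by a route can leave $N_k$ only through $s_k$. It must do so to reach $d$, and it cannot do so twice.

Every route therefore splits into segments from $s_{k-1}$ to $s_k$. The $k$-th segment meets $\mc H$ only in $\mc H_k$, and no other segment uses links of $\mc H_k$.

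\emph{Step 2: segments containing an ear.}
Let $T$ be such a segment, from $o'=s_{k-1}$ to $d'=s_k$. Use the notation of Definition~\ref{def:np} for $\mc H_k$. Let the first ear of $T$ go from $a$ to $b$. Then $T[o',a]$ lies in $\mc H_k$ and avoids $b$. A path of $\mc H_k$ from $b$ to $a$ first meets $T[o',a]$ at a node other than $d'$ that has two incoming links in $\mc H_k$. This forces $n\ge1$, and the node is $w$. So $w\ne d'$, and $T$ visits $w$ before traversing its first ear.

The same argument with all links reversed shows that $u\ne o'$, and that $T$ visits $u$ after traversing its last ear. Thus $T[o',w]$ is a path of $\mc H_k$ avoiding $u$, and $T[u,d']$ is a path of $\mc H_k$ avoiding $w$. In a bypass with $w\ne d'$, every path from $o'$ to $w$ visits $u$. So $\mc H_k$ is a bridge, and
\begin{equation}\label{eq:rev}
T[o',w]=Q[o',w]\,,\qquad T[u,d']=P[u,d']\,.
\end{equation}

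\emph{Step 3: the determinant.}
Since $\mc H\ne\mc G$, some route has a segment containing an ear. Fix the corresponding bridge $\mc H_k$. Let $e$ be the first link of $P$, $f$ the last link of $Q$, and $h$ the first link of $R_1$. Put $B_j=P[o',u]R_jQ[w,d']$. By \eqref{eq:rev}, a $k$-th segment containing an ear uses neither $e$, nor $f$, nor the first link of any $R_j$.

Let $\mu_h$ be uniform on the routes of $\mc G$ that avoid the first links of $R_2,\dots,R_n$. For such a route $i$, the vector $(i_e,i_f,i_h)$ is determined by its $k$-th segment:
$$\begin{array}{c|cccc}
\text{segment}&B_1&P&Q&\text{with an ear}\\\hline
(i_e,i_f,i_h)&(1,1,1)&(1,0,0)&(0,1,0)&(0,0,0)
\end{array}$$
All four cases have positive probability. The $h$-th column of $M$ is therefore $\mathrm{Var}_{\mu_h}(i_h)\,(\alpha,\beta,1)^\top$, with positive variance and
$$\alpha=1-\mu_h(i_e=1\,|\,i_h=0)\,,\quad\beta=1-\mu_h(i_f=1\,|\,i_h=0)\,.$$
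The last case of the table gives $\alpha+\beta>1$.

Finally, fix one route in every other component of $\mc H$. Completed by these, $B_1\cup Q$ and $B_1\cup P$ are subgraphs with exactly two routes each. Let $\mu_e$ and $\mu_f$ be uniform on their routes, respectively. They give the columns $(1,0,1)^\top/4$ and $(0,1,1)^\top/4$. So $M$ is the matrix \eqref{eq:three} up to positive column factors, and $\det M<0$. \hfill$\blacksquare$

\end{document}
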